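# A Divide-and-Conquer Algorithm for Eigenstate Statistics in One Dimension without Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that computes the energies and participation ratios of all eigenstates of a chain of $L$ sites in $L\,\mathrm{polylog}(L/\varepsilon\gamma)$ bit operations, where $\varepsilon$ is the error and $\gamma$ the level spacing to be resolved. Earlier linear-scaling methods need localized eigenfunctions, and their cost grows with the localization length. Ours treats localized, critical and extended states alike, with a proven error bound. It covers every local polynomial observable, as well as ladders and finite-range hopping. The condition on the spacing disappears if a small prescribed energy variance is allowed. We also obtain nearly linear algorithms for multifractal moments, for the long-time dynamics from every initial site, and for two-particle bound states.

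## I. Introduction

Hernández-Mulà and Läuchli [1] computed the energy and participation ratio (PR) of every eigenstate of disordered chains with up to $10^9$ sites. They diagonalize overlapping windows of $M$ sites and keep the states of small energy variance. The cost is $O(LM)$, and each state must fit into a window. The method therefore slows down at weak disorder, and its cost becomes $O(L^2)$ for extended states. In [1] this limits the potential variance to at least $0.05$. It also excludes the Aubry–André model at and below its transition, and some states at the band center of the random-hopping chain. The recent eigensolver of Halikias, Nakatsukasa and Pritchard [2] has a proven linear cost for banded matrices with a roughly graded diagonal, but it too relies on localization.

Without localization, fast multipole versions of tridiagonal divide and conquer give the eigenvalues in nearly linear arithmetic time. They also apply the eigenvector matrix to a single vector in that time [3–5]. The PR is quartic in the amplitudes, however, and forming all eigenvectors to evaluate it takes order $L^2$ operations [5,6]. Fast polynomial transforms [7,8] suggest a shortcut in exact arithmetic, but they use polynomials with order $L$ coefficients of order $L$ bits each. We know of no earlier subquadratic bit complexity for the PRs of all eigenstates of a general chain.

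We obtain a nearly linear bound by compressing in energy instead of truncating in space. The contribution of a subsystem to an observable depends on the rest of the chain only through a small boundary matrix, and it is a polynomial in that matrix. For a subsystem of $n$ sites, the coefficients of this polynomial can be tabulated at all energies using $n\,\mathrm{polylog}$ numbers. Two tables can be merged with little loss of precision.

Several ingredients are standard: recursive Green's functions [9,10], the relation between their powers and eigenfunction moments [11], and adaptive interpolation in energy [12]. The stability estimate is related to the contraction of Green's function recursions in a hyperbolic metric [13]. The new element is the tabulation of nonlinear observables, together with the bounds on its size and precision. All results are analytical, and we report no simulations.

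Section II fixes the model and states the main theorem. Section III describes the algorithm, and Sec. IV extracts the eigenstate data and bounds the cost. Sections V and VI give the consequences for one and two particles. The error analysis is in the Appendix.

## II. Hamiltonians and observables of interest

### A. Model and conventions

We consider $N$ sites grouped into $L$ consecutive cells, the largest of which has $w$ sites. The Hermitian matrix $H$ couples only sites in the same or neighboring cells. Units are chosen so that $\|H\|\le 1/2$.

The single-particle models of [1] have $w=1$ and $N=L$, with arbitrary potentials and hoppings. Larger $w$ covers ladders, finite-range hopping and, after folding, rings. Costs are bit operations on a random-access machine, which reads the entries of $H$ to as many digits as it needs.

The levels are $E_1\le\dots\le E_N$, with normalized eigenvectors $\psi_\alpha$ and projectors $\rho_\alpha=\psi_\alpha\psi_\alpha^\dagger$. A level is *$\gamma$-isolated* if $|E_\beta-E_\alpha|\ge\gamma$ for all $\beta\ne\alpha$.

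### B. Quantities of interest

A *local observable of degree $q\ge1$* is a sum
$$F(\rho)=\sum_{j=1}^L f_j(\rho_{jj}).\tag{1}$$
Here $\rho_{jj}$ is the diagonal block of cell $j$, and $f_j$ is a homogeneous polynomial of degree $q$ in its entries. The absolute values of the coefficients of each $f_j$ sum to at most one.

Up to a factor $w$, this class includes the moments
$$I_q(\alpha)=\sum_x|\psi_\alpha(x)|^{2q},\qquad \mathrm{PR}(\psi_\alpha)=1/I_2(\alpha).$$
Since $I_q\ge N^{1-q}$, a polynomially small absolute error also gives a small relative error.

**Theorem 1.** *Let $0<\varepsilon,\gamma\le1$, and set*
$$b=\Big\lceil\log_2\frac{4qN}{\varepsilon\gamma}\Big\rceil,\qquad D=\binom{4w^2+q}{q}.$$
*A deterministic algorithm returns numbers $\tilde E_\alpha$ and $\tilde F_\alpha$, for $\alpha=1,\dots,N$, such that*

1. *$|\tilde E_\alpha-E_\alpha|\le\varepsilon\gamma/30$ for every level;*
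2. *$|\tilde F_\alpha-F(\rho_\alpha)|\le\varepsilon$ for every $\gamma$-isolated level.*

*It uses $N\,b^5(\log b)^{O(1)}D^{O(1)}$ bit operations and stores numbers of $O(qb\log\log(16qb))$ bits.*

For fixed $w$ and $q$, this is optimal up to logarithmic factors. The computed energies show which levels are isolated. Some reference to $\gamma$ is unavoidable, because a perturbation of order $\gamma$ changes the PR of a doublet split by $\gamma$ by order one. Section V removes the condition in two ways.

## III. The algorithm: general idea

Let $\eta$ be the largest power of two not exceeding $\varepsilon\gamma/(300qN^3)$, so that $\log(1/\eta)=O(b)$. We work at $z=E+i\eta$ with $E\in[-1,1]$. The chain is halved repeatedly down to single cells. This gives a binary tree of blocks of depth $d_*=\lceil\log_2L\rceil\le b$.

### A. Splitting the Hamiltonian

For a block $B$, let $H_B$ be the restriction of $H$, and let $G_B=(H_B-z)^{-1}$. The boundary of $B$ consists of its end cells and has at most $2w$ sites. Let $J_B$ be the isometric inclusion of the boundary in $B$.

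For an arbitrary complex matrix $T$ on the boundary, define
$$\mathcal G_B(T)=G_B+G_BJ_BTJ_B^\dagger G_B .$$
The matrix $T$ represents scattering by the rest of the chain. The *data* of $B$ at $z$ are
$$g_B=J_B^\dagger G_BJ_B,\qquad F_B(T)=\sum_{j\in B}f_j\big(\mathcal G_B(T)_{jj}\big),\qquad \tau_B(T)=\operatorname{tr}\mathcal G_B(T).\tag{2}$$
The last two are polynomials in the entries of $T$, each with at most $D$ coefficients, however long $B$ is.

Let $B$ have children $B_1$ and $B_2$. Write $G_0$, $g_0$ and $J$ for the direct sums of their matrices $G_{B_i}$, $g_{B_i}$ and $J_{B_i}$. Then $H_B=H_{B_1}\oplus H_{B_2}+JVJ^\dagger$ with $\|V\|\le1/2$. Also $J_B=JR$, where $R$ is a coordinate inclusion.

The resolvent identities $G_B=G_0-G_0JVJ^\dagger G_B=G_0-G_BJVJ^\dagger G_0$ give
$$G_BJ=G_0JA,\qquad J^\dagger G_B=A'J^\dagger G_0,\tag{3}$$
where
$$A=(1+Vg_0)^{-1}=1-VJ^\dagger G_BJ,\qquad A'=(1+g_0V)^{-1}=1-J^\dagger G_BJV.$$
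In particular $\|A\|,\|A'\|\le2/\eta$. Substituting (3) into the definition of $\mathcal G_B$, we find
$$\mathcal G_B(T)=G_0+G_0J\,\Theta(T)\,J^\dagger G_0,\qquad \Theta(T)=A\,(RTR^\dagger A'-V).\tag{4}$$

Let $\Theta_1$ and $\Theta_2$ be the diagonal blocks of $\Theta$. By (4), the diagonal block of $\mathcal G_B(T)$ on $B_i$ is $\mathcal G_{B_i}(\Theta_i(T))$. We obtain the exact *merge rule*
$$g_B=R^\dagger g_0AR,\qquad F_B(T)=F_{B_1}(\Theta_1(T))+F_{B_2}(\Theta_2(T)),\tag{5}$$
and $\tau_B$ obeys the same rule as $F_B$. Because $\Theta$ is affine in $T$, merging never raises the degree. A merge takes $D^{O(1)}$ arithmetic operations.

### B. Dividing the energy axis into panels

Let $\lambda_1,\dots,\lambda_n$ be the levels of $H_B$. We define a local energy scale by
$$\ell_B(E)^{-2}=\sum_k|z-\lambda_k|^{-2}=\frac{\operatorname{Im}\tau_B(0)}{\eta}.\tag{6}$$
It satisfies $\eta/\sqrt n\le\ell_B\le2$, and it never exceeds the distance from $z$ to the spectrum of $H_B$. The last expression in (6) can be evaluated without knowing the $\lambda_k$.

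We sweep from $E=-1$ to $E=1$. At the current point $a$, we choose a power of two $s$ with
$$\ell_B(a)/32\le s\le\ell_B(a)/8,\tag{7}$$
and take $[a,\min(a+s,1)]$ as the next *panel*.

**Lemma 1.** *A block of $n$ sites has at most $1+72\,n\ln(3/\eta)$ panels.*

*Proof.* Differentiating (6) gives $|\ell_B'|\le\ell_B^3\sum_k|z-\lambda_k|^{-3}\le1$. Hence $\ell_B\le\frac98\ell_B(a)$ on a panel. Every panel except possibly the last therefore contributes at least $1/36$ to the integral
$$\int_{-1}^1\frac{dE}{\ell_B(E)}\le\sum_k\int_{-1}^1\frac{dE}{|E+i\eta-\lambda_k|}\le2n\ln\frac3\eta.\qquad\square$$

This count does not involve the shape of the eigenfunctions, which is why localization plays no role.

### C. Combining the subsystems

Set $P=Cqb\lceil\log_2\log_2(16qb)\rceil$, where $C$ is a large constant.

> **Algorithm 1.** Process the blocks from the leaves to the root. For each block:
>
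> 1. To obtain its data at a given energy, use (2) if it is a leaf. Otherwise evaluate the tables of its children and apply (5).
> 2. Generate its panels by (6) and (7), using step 1 at each left endpoint.
> 3. On each panel, apply step 1 at $P+1$ Chebyshev points and store the data to $P$ binary places. The interpolating polynomials in $E$ form the *table* of the block.

**Proposition 1.** *For every constant $C'$ there is a constant $C$ with the following properties. The computed data suffice to enforce (7) in every block. The table of the root, at $T=0$, gives $F(G(z))$ and $\tau(z)=\operatorname{tr}G(z)$ to within $2^{-C'qb}$ for all $E\in[-1,1]$, where $G(z)=(H-z)^{-1}$.*

The proof is in the Appendix.

## IV. The algorithm: single particles

We now deduce Theorem 1 from Proposition 1.

### A. Energies

Integrating the table of the root gives, with error at most $1/8$, the smoothed counting function
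$$\nu(E)=\frac1\pi\int_{-1}^E\operatorname{Im}\tau(E'+i\eta)\,dE'.$$
Each level contributes a normalized Lorentzian to the integrand.

Put $\kappa=4N\eta\le1/2$. The weight of a Lorentzian beyond distance $\kappa$ on one side is at most $\eta/(\pi\kappa)=1/(4\pi N)$. Therefore
$$\nu(E)\le\alpha-\tfrac34\ \text{ for }E\le E_\alpha-\kappa,\qquad \nu(E)\ge\alpha-\tfrac14\ \text{ for }E\ge E_\alpha+\kappa .$$

Starting from $[-1,1]$, we bisect by comparing the computed $\nu$ with $\alpha-1/2$. The interval $[E_-,E_+]$ always satisfies $E_-<E_\alpha+\kappa$ and $E_+>E_\alpha-\kappa$. When its length is at most $\kappa$, we return $\tilde E_\alpha=E_-$. The error is at most $2\kappa\le\varepsilon\gamma/30$, which proves part 1.

### B. Observables

Set $z=\tilde E_\alpha+i\eta$. We return the tabulated value of
$$\frac{F(G(z))}{\tau(z)^q}=F\Big(\frac{G(z)}{\tau(z)}\Big).\tag{8}$$

Suppose that $E_\alpha$ is $\gamma$-isolated, and let $u=E_\alpha-z$. Then $|u|\le9N\eta$, and every other level is at distance at least $\gamma/2$ from $z$. Thus $uG=\rho_\alpha+Y$, where
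$$\|Y\|,\ |\operatorname{tr}Y|\ \le\ \theta:=\frac{18N^2\eta}{\gamma}\le\frac{0.06\,\varepsilon}{qN}.$$
It follows that $|\tau|\ge1$ and
$$\Big\|\frac G\tau-\rho_\alpha\Big\|=\frac{\|Y-\rho_\alpha\operatorname{tr}Y\|}{|1+\operatorname{tr}Y|}\le4\theta .$$

On matrices of norm at most $r$, each $f_j$ has Lipschitz constant at most $qr^{q-1}$. So (8) differs from $F(\rho_\alpha)$ by at most $4Lq\theta(1+4\theta)^{q-1}\le\varepsilon/2$. Since $|\tau|\ge1$ and (8) has modulus at most $2L$, table errors below $\varepsilon/(100qL)$ add less than $\varepsilon/2$. This proves part 2.

### C. Performance of the algorithm

By Lemma 1, the tree has $O(Nb^2)$ panels in total. Each panel needs $P+2$ merges. A merge locates one panel in each child, evaluates $O(D)$ polynomials of degree $P$, and applies (5).

The total is $Nb^2P^2D^{O(1)}$ arithmetic operations, which also bounds the cost of the integration and the bisections. With fast integer multiplication, each operation costs $P(\log P)^{O(1)}$ bit operations, up to a polynomial in $w$ for the small matrix inversions. Since $q,w\le D$, this completes the proof of Theorem 1. $\square$

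## V. Results for single particles

In this section $w$ is fixed.

### A. Random potentials

We use Minami's estimate [14]. Suppose that i.i.d. site energies with density at most $\varrho$ are added to a fixed Hermitian matrix. Then an interval $I$ contains two or more levels with probability at most $(\pi\varrho N|I|)^2$.

Cover $[-1/2,1/2]$ by at most $2/\gamma$ intervals of length $2\gamma$, spaced by $\gamma$. This gives
$$\Pr\big(\|H\|\le\tfrac12\text{ and some level is not }\gamma\text{-isolated}\big)\le80\varrho^2N^2\gamma.\tag{9}$$

For box disorder, Theorem 1 therefore gives **all** PRs to relative error $\varepsilon$, with probability at least $1-\delta$, in $N\,\mathrm{polylog}(N\varrho/\varepsilon\delta)$ bit operations. The same holds for Gaussian disorder after rescaling the energy by $O(\sqrt{\log(N/\delta)})$.

At weak disorder strength $W$, the windows of [1] grow like the localization length, that is, as $W^{-2}$. Here the cost depends on $W$ only through $\log(1/W)$.

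### B. Arbitrary chains

Binary disorder, bond disorder and quasiperiodic potentials are not covered by (9). For these we adopt the acceptance test of [1], which bounds the energy variance of each state.

**Theorem 2.** *Let $\|H\|\le1/4$ and $0<\sigma\le1/4$, and fix $q$. In $N\,\mathrm{polylog}(N/\varepsilon\sigma)$ bit operations one can find a real diagonal matrix $Z$ with $\|Z\|\le\sigma$, together with the energies (to error $\varepsilon$) and the moments $I_q$ (to relative error $\varepsilon$) of all eigenstates of $H+Z$.*

*These states form a complete orthonormal basis, and each has energy variance at most $\sigma^2$ with respect to $H$. For $w=1$ the algorithm is deterministic. For $w>1$ it is randomized and always correct, and the bound refers to the expected cost.*

*Proof.* If $(H+Z)\psi=E\psi$, the variance is at most $\|(H-E)\psi\|^2\le\sigma^2$. By Theorem 1, it remains to find $Z$ such that all spacings of $H+Z$ are at least $(\sigma/N)^{O(1)}$.

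For general $w$, draw the entries of $Z$ uniformly from $[-\sigma,\sigma]$. By (9), all spacings are at least $\gamma_0=\sigma^2/(40N^2)$ with probability at least $1/2$. Truncating the entries to accuracy $\gamma_0/4$ preserves spacings of $\gamma_0/2$. We check the spacings using part 1 of Theorem 1, and redraw if necessary.

For $w=1$ we use the separation criterion of Zhu and Nie [15, Lemma 2.1 and Proposition 3.1]. Let $X=\operatorname{diag}(1,\dots,N)$ and $\Phi(t)=\sum_\alpha\alpha\,E_\alpha(H+tX)$. They prove two facts:

- $\Phi$ is convex, with secant slopes in $[0,N^3]$.
- If $0\le t\le\sigma/N$, $0<h\le1$ and $\Phi(t+h)-2\Phi(t)+\Phi(t-h)<h/2$, then all spacings of $H+tX$ exceed $h^2/(2^{20}N^4)$.

Following their strategy, we find $t$ by bisection. Let $n_0\in[8N^3,16N^3)$ be a power of two, and let $h$ be the largest power of two not exceeding $\sigma/(N(n_0+1))$. Part 1 of Theorem 1 gives any slope
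$$S_k=\frac{\Phi((k+1)h)-\Phi(kh)}h,\qquad0\le k\le n_0,$$
to error $1/16$ in nearly linear time.

Repeatedly halve the range of $k$, keeping the half on which the computed slope increases less. After $\log_2n_0$ steps we reach an index with
$$S_{k+1}-S_k\le\frac{N^3+1/8}{n_0}+\frac18<\frac12 .$$
Take $Z=(k+1)hX$. $\square$

Theorem 2 applies to the Aubry–André chain on both sides of its transition and at the critical point. It also applies to the whole band of the random-hopping chain.

### C. Multifractal moments

From here to the end of Sec. V, all levels are assumed to be $\gamma$-isolated. This holds in the setting of Sec. V A, and for the matrix $H+Z$ of Theorem 2. Define $W^{(k)}_{\alpha x}=|\psi_\alpha(x)|^{2k}$.

**Theorem 3.** *For every integer $k\ge1$, the matrix $W^{(k)}$ and its transpose can be applied to a vector with entries bounded by one, with error $\varepsilon$ in each component, in $N\,\mathrm{poly}(k,\log(N/\varepsilon\gamma))$ bit operations.*

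*Proof.* Take $F(\rho)=\sum_xc_x\rho_{xx}^k$. For fixed $w$, the number $D$ is polynomial in $k$. The panels, the maps $\Theta$ and the denominators in (8) do not depend on $c$. All remaining steps are linear in $c$.

Each stored coefficient is a combination of at most $2(P+1)D$ coefficients stored by the children. The algorithm thus expresses $c\mapsto(\tilde F_\alpha)$ as a product of $O(b)$ sparse matrices. These have $N\,\mathrm{poly}(k,b)$ nonzero entries in total, each of $O(P)$ bits.

Theorem 1, applied with error $\varepsilon/N$ to the coordinate vectors $c$, shows that this product approximates $W^{(k)}$ entrywise within $\varepsilon/N$. The product and its transpose can be applied exactly, using numbers of $O(bP)$ bits. $\square$

**Corollary 1.** *Fix any real $p>0$. With probability at least $1-\delta$, the moments $I_p(\alpha)$ of all eigenstates can be computed to relative error $\varepsilon$ in $N\,\mathrm{poly}(1/\varepsilon,\log(N/\gamma\delta))$ bit operations.*

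*Proof.* We use the exponential scaling idea of Ref. [16]. Let $\zeta_x$ be independent exponential variables of mean one, and set $m_\alpha=\max_x|\psi_\alpha(x)|^{2p}/\zeta_x$. Then $1/m_\alpha$ is exponential with rate $I_p(\alpha)$, so $m_\alpha$ has median $I_p(\alpha)/\ln2$.

For $k=\lceil p\ln N/\varepsilon\rceil$,
$$m_\alpha\le\Big(\sum_xW^{(k)}_{\alpha x}\,\zeta_x^{-k/p}\Big)^{p/k}\le e^\varepsilon m_\alpha .$$
Theorem 3 gives these sums for all $\alpha$ at once. The median of $O(\varepsilon^{-2}\log(N/\delta))$ repetitions, multiplied by $\ln 2$, has relative error $O(\varepsilon)$ for every $\alpha$, except with probability $\delta/2$.

Except with a further probability $\delta/2$, all $\zeta_x^{\pm1}$ are polynomially bounded in $N/\varepsilon\delta$. An accuracy of $O(k\log(N/\varepsilon\delta))$ bits then suffices. $\square$

### D. Dynamics of localized initial states

Start a particle at site $x$. The infinite-time average of its probability at site $y$ is
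$$\Pi_{xy}=\sum_\alpha W^{(1)}_{\alpha x}W^{(1)}_{\alpha y}.$$

The return probability is $\Pi_{xx}=\sum_\alpha W^{(2)}_{\alpha x}$. The mean-square displacement follows by applying $\Pi$ to the vectors $(y)_y$ and $(y^2)_y$. Theorem 3 gives both quantities for every $x$, deterministically, in $N\,\mathrm{polylog}(N/\varepsilon\gamma)$ bit operations.

Let $\bar I(x)$ be the infinite-time average of the inverse PR of the evolving state. We call the spectrum *nonresonant* if $E_\alpha+E_\beta=E_{\alpha'}+E_{\beta'}$ forces $\{\alpha,\beta\}=\{\alpha',\beta'\}$.

This holds almost surely when the site energies have a joint density. Indeed, the product of all nontrivial differences of such sums is symmetric in the levels, so it is a polynomial in the site energies. It is nonzero at site energies $\lambda3^x$ for large $\lambda$.

**Corollary 2.** *For a nonresonant spectrum, all $N$ values $\bar I(x)$ can be computed to relative error $\varepsilon$, with probability at least $1-\delta$, in $N\varepsilon^{-2}\mathrm{polylog}(N/\varepsilon\gamma\delta)$ bit operations.*

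*Proof.* Put $a_\alpha=\psi_\alpha(y)\overline{\psi_\alpha(x)}$. By nonresonance, the time average of $|\sum_\alpha a_\alpha e^{-iE_\alpha t}|^4$ is $2(\sum_\alpha|a_\alpha|^2)^2-\sum_\alpha|a_\alpha|^4$. Summing over $y$ gives
$$\bar I(x)=2\sum_y\Pi_{xy}^2-\sum_\alpha W^{(2)}_{\alpha x}I_2(\alpha)\ \ge\ \sum_y\Pi_{xy}^2\ \ge\ \frac1N .$$

Theorems 1 and 3 give the sum over $\alpha$. For a vector $v$ of independent random signs, $(\Pi v)_x^2$ has mean $\sum_y\Pi_{xy}^2$ and variance at most twice the squared mean [17]. A median of means over $O(\varepsilon^{-2}\log(N/\delta))$ such vectors estimates this sum for all $x$. The displayed lower bound turns these estimates into a relative error $O(\varepsilon)$ in $\bar I(x)$. $\square$

## VI. Results for two interacting particles

As in [1], consider two spinless fermions on an open chain of $L$ sites, with $H=H_0+U\sum_x\hat n_x\hat n_{x+1}$. The free part $H_0$ has arbitrary potentials and nearest-neighbor hoppings. We choose units with $\|H_0\|+|U|\le1/2$. The PR is $1/\sum_xn_x^2$, where $n_x=\langle\hat n_x\rangle/2$.

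**Theorem 4.** *The energies and PRs of all $\gamma$-isolated levels lying at least $\Delta>0$ above or below the spectrum of $H_0$ can be computed in $L\,\mathrm{poly}(1/\Delta,\log(L/\varepsilon\gamma))$ bit operations. The error is $\varepsilon$ for the energies and relative $\varepsilon$ for the PRs.*

The center of mass need not be localized. If $|U|\ge2\|H_0\|+\Delta$, Weyl's inequality puts the whole band of $L-1$ pair states in this energy range.

*Proof.* Replacing $H$ by $-H$ if necessary, we treat the levels above the spectrum of $H_0$. There are at most $L-1$ of them, since that is the rank of the interaction.

*Decay in the separation.* Let $Q_m$ project onto configurations with separation greater than $m$, so that $Q_0=1$. For one of the eigenstates considered and $m\ge1$,
$$(E-Q_mH_0Q_m)Q_m\psi=Q_mH_0(Q_{m-1}-Q_m)\psi .$$
The operator on the left is at least $\Delta$ on the range of $Q_m$. Hence
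$$\Delta^2\|Q_m\psi\|^2\le\|Q_{m-1}\psi\|^2-\|Q_m\psi\|^2.$$
Every unit vector in the span of these eigenstates therefore satisfies $\|Q_m\psi\|\le\theta:=\sqrt L\,(1+\Delta^2)^{-m/2}$.

*Truncation.* Let $H'$ be the restriction of $H$ to separations at most $m$, and number the levels from the top. The min-max principle gives $E'_\alpha\le E_\alpha$ for every level of $H'$. Applied to the truncated span, it gives $E'_\alpha\ge E_\alpha-O(\theta)$ for the levels considered.

Choose $m=O(\Delta^{-2}\log(L/\varepsilon\gamma))$ so that $\theta\le c_0\varepsilon\gamma/L$, with $c_0$ a small constant. If $E_\alpha$ is $\gamma$-isolated, then $E'_\alpha$ is $\gamma/2$-isolated. The vector $(1-Q_m)\psi_\alpha$ has residual at most $\theta$ for $H'$ at energy $E_\alpha$. Up to a phase, it is therefore within $O(\theta/\gamma)$ of the corresponding eigenvector of $H'$. Since $\sum_xn_x^2\ge1/L$, the two PRs agree to relative error $\varepsilon/2$.

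*Reduction to Theorem 1.* Group the configurations by the position of the left particle, in runs of $m$ positions. Then $H'$ couples only equal or neighboring runs, and each $n_x$ involves at most two consecutive runs.

Join the runs in pairs, in the two possible staggered ways. This gives two divisions into cells, each with $w\le2m^2$. Every term $n_x^2$ lies within one cell of at least one division, and we assign it to one such division. Two applications of Theorem 1, with $q=2$ and $D=\mathrm{poly}(m)$, then give $\sum_xn_x^2$. $\square$

## VII. Conclusion

Localization is not needed for nearly linear scaling of eigenstate statistics in one dimension. The energy–PR histogram of [1] can be computed with proven accuracy in $L\,\mathrm{polylog}\,L$ bit operations for any chain. The result refers to the exact eigenstates when the levels are polynomially separated. In general it refers to a complete orthonormal basis of prescribed small energy variance.

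The method has limits. It returns observables and does not list amplitudes, of which an extended spectrum has $L^2$. The logarithmic overhead is large, so the window method should remain faster when the localization length is short. We have not treated the PR at a given finite time, or two-particle levels inside the energy range of the free spectrum.

## Appendix: Justification of the error bound

We prove Proposition 1. Ordinary matrix norms would allow a loss of a power of $1/\eta$ at every merge. We avoid this by using norms adapted to the block and the energy. For matrices $T$ and $e$ on the boundary of $B$, define
$$|T|_{B,z}=\|G_BJ_BTJ_B^\dagger G_B\|,\qquad [e]_{B,z}=\sup_{u,v\ne0}\frac{|u^\dagger ev|}{\|G_B^\dagger J_Bu\|\,\|G_BJ_Bv\|}.$$
Since $\|H_B-z\|\le2$ and $\|G_B\|\le1/\eta$,
$$\tfrac14\|T\|\le|T|_{B,z}\le\eta^{-2}\|T\|,\qquad \eta^2\|e\|\le[e]_{B,z}\le4\|e\|.\tag{A1}$$

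### 1. Estimates on one panel

Consider a panel with left endpoint $a$ and width at most $\ell/8$, where $\ell=\ell_B(a)$. For $z$ and $z'$ on this panel,
$$G_B(z')=\big(1+(z'-z)G_B(z')\big)G_B(z).$$
The first factor commutes with $G_B(z)$ and has norm at most $8/7$. Thus **each adapted norm varies by less than a factor of two across a panel.**

We use two standard facts about degree-$P$ Chebyshev interpolation [18, Theorems 8.2 and 15.2]:

- Errors at the nodes are amplified by at most $\Lambda=1+\ln(P+1)$.
- A function that is analytic and bounded by $M_0$ in the Bernstein ellipse of parameter $4$ is interpolated with error at most $2M_04^{-P}$.

The ellipse of our panel lies within distance $\ell/4$ of $a$. There $G_B(E+i\eta)$ is analytic in $E$ and has norm at most $2/\eta$.

### 2. Induction hypothesis and rounding

Put $r_d=(4\cdot2^d-3)/\eta$. Then $r_{d+1}=2r_d+3/\eta$, and $r_d\le8L/\eta$ for $d\le d_*$.

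Tildes denote computed quantities. We bound numbers $x_d$ and $y_d$ such that, for every block at depth $d$ and every $E\in[-1,1]$,
$$[\tilde g_B-g_B]_{B,z}\le x_d,\qquad |\tilde F_B(T)-F_B(T)|\le y_d\quad\text{whenever }|T|_{B,z}\le r_d.\tag{A2}$$
The argument for $\tau_B$ is the same as for $F_B$. The induction runs from the leaves to the root, and we assume that the children's errors are small. This assumption is verified at the end.

Let $K=2^{cqb}$ and $\mu=KP^c2^{-P}$, with $c$ a sufficiently large absolute constant. All matrices $T$ below have norm $2^{O(b)}$. For these, the exact data, their coefficients and their energy derivatives are bounded by $2^{O(qb)}$. The exact data obey such a bound in the ellipse as well.

The computed coefficients also obey such a bound. Indeed, the ball in (A2) contains every $T$ with entries of modulus at most $\eta/(2w)$. By Cauchy's estimate, each coefficient has error at most $(2w/\eta)^qy_d$.

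Consequently, rounding input entries, weights and intermediate results to $P$ binary places changes the outcome of one step by at most $\mu$. Nodes are rounded within their panel, which changes the exact data by at most $\mu$. The interpolation error of the exact data is also at most $\mu$.

### 3. Merging the boundary Green's functions

Let $e=\tilde g_0-g_0$ and $x=x_{d+1}$. By the Cauchy–Schwarz inequality for the two children,
$$|u^\dagger ev|\le x\,\|G_0^\dagger Ju\|\,\|G_0Jv\|.\tag{A3}$$

Assume $x\le\eta^7/32$. Then $\|AVe\|\le x/\eta^3\le1/2$. The inverse $\tilde A=(1+V\tilde g_0)^{-1}$ therefore exists, with $\|\tilde A\|\le4/\eta$ and $\|\tilde A-A\|\le4x/\eta^4$. The same bounds hold for $\tilde A'$. Using $g_0A=A'g_0$, we get
$$\tilde g_0\tilde A-g_0A=A'e\tilde A=A'eA+A'e(\tilde A-A).$$

For the first term, (3) and (A3) give
$$|u^\dagger A'eAv|\le x\,\|G_B^\dagger Ju\|\,\|G_BJv\|.$$
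So the adapted error does not grow at first order. The second term has operator norm at most $8x^2/\eta^7$, and hence adapted norm at most $x$. Including rounding, the merged value of $g_B$ has adapted error at most $2x_{d+1}+\mu$.

### 4. Merging the observables

Suppose $|T|_{B,z}\le2r_d$. By (4),
$$|\Theta_i(T)|_{B_i,z}\le\|\mathcal G_B(T)-G_0\|\le2r_d+2/\eta .$$

The bounds on $\tilde A$ and $\tilde A'$, together with (A1), give
$$|\tilde\Theta_i(T)-\Theta_i(T)|_{B_i,z}\le2^{O(b)}(x_{d+1}+2^{-P}).$$
We assume that this is at most $1/\eta$. Then $\tilde\Theta_i(T)$ lies in the ball of radius $r_{d+1}$, where (A2) applies to the child.

On that ball $\|\mathcal G_{B_i}\|\le1/\eta+r_{d+1}$, so the exact $F_{B_i}$ has Lipschitz constant $2^{O(qb)}$. The merged value of $F_B(T)$ thus has error at most
$$2y_{d+1}+Kx_{d+1}+\mu.\tag{A4}$$
At a leaf, the bounds of steps 3 and 4 hold with $x_{d+1}=y_{d+1}=0$.

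For $\tau_B(0)$, assume that (A4) is below $\eta/100$. Since $\ell_B^{-2}\ge1/4$, Eq. (6) then gives $\ell_B^{-2}$ to within $4\%$. This suffices to enforce (7), before any interpolation in $B$ takes place.

### 5. Interpolation

Fix a point $z$ on a panel. Apply the estimates of step 1 to the scalar functions $u^\dagger g_Bv$ and $F_B(T)$, with $u$, $v$ and $T$ held fixed.

If $|T|_{B,z}\le r_d$, the norm of $T$ at every node is at most $2r_d$, so (A4) applies there. The denominator in $[\,\cdot\,]$ changes by less than a factor of two between $z$ and any node. We may therefore take
$$x_d=2\Lambda(2x_{d+1}+\mu)+\mu,\qquad y_d=\Lambda(2y_{d+1}+Kx_{d+1}+\mu)+\mu .$$
By induction,
$$x_d\le(7\Lambda)^{d_*+1-d}\mu,\qquad y_d\le K(7\Lambda)^{d_*+1-d}\mu .$$

Now $d_*\le b$ and $\log(7\Lambda)=O(\log\log(16qb)+\log\log C)$, while $P\ge Cqb\log_2\log_2(16qb)$. For any prescribed $C'$, a large enough $C$ makes all $x_d$ and $y_d$ smaller than $2^{-C'qb}$. Taking $C'$ large verifies the smallness assumptions of steps 2–4 at every depth. Setting $T=0$ at the root proves Proposition 1. $\square$
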